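\documentclass[11pt]{article}

\usepackage{amsfonts, amsmath, amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\d}{\mathrm{d}}
\def\E{\mathbb{E}}
\def\p{\mathbb{P}}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{Tails of trimmed St.~Petersburg sums and of their limit
by dominated convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Berkes, Gy\"orfi and Kevei on the exact
tail asymptotics of the $r$-trimmed sum of $n$ St.~Petersburg random variables.
The tail probability is written exactly as a multiple of the $(r+1)$st moment of
one explicit random variable, and the theorem follows by bounded convergence.
The same argument gives an error bound, the tail of the $r$-trimmed semistable
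limit, and the result for generalized St.~Petersburg games.

\noindent
\textit{Keywords:} St.~Petersburg game; Trimming; Tail probability;
Asmussen--Kroese identity; Semistable law \\
\noindent \textit{MSC 60G50, MSC 60E07}
\end{abstract}

\section{Introduction} \label{sect:intro}

In one round of the St.~Petersburg game the gain $X$ is $2^j$ ducats with
probability $2^{-j}$, $j \in \N = \{1,2,\ldots\}$. We write $\lfloor y \rfloor$
and $\{ y \}$ for the integer and the fractional part of $y$, $a \wedge b$ for
the minimum, and $I(\cdot)$ for the indicator. The tail and the quantiles of $X$
are both described by the nonincreasing function
\[
h(y) =
\begin{cases}
2^{-\lfloor \log_2 y \rfloor} = 2^{\{ \log_2 y \}}/y, & y > 0, \\
\infty, & y \leq 0.
\end{cases}
\]
For $u > 0$ and $y \in \R$ it satisfies
\begin{equation} \label{eq:h}
u h(u) < 2, \qquad \text{and} \qquad
h(u) > y \ \Longleftrightarrow \ u < h(y).
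\end{equation}
Indeed, for $y \leq 0$ both sides of the equivalence are true, and for $y > 0$
both say that $\lfloor \log_2 u \rfloor + \lfloor \log_2 y \rfloor < 0$.
Since $\p \{ X > y \} = 1 \wedge h(y)$, we may realize the gains in independent
rounds as
\[
X_i = h(U_i), \quad i \in \N,
\]
where $U_1, U_2, \ldots$ are independent and uniform on $(0,1)$. Let
$S_n = X_1 + \ldots + X_n$, with $S_0 = 0$. For $0 \leq r < n$ the $r$-trimmed sum
$S_{n,r}$ is what remains of $S_n$ when its $r$ largest terms are deleted.

Goldie \cite{Goldie} observed that the law of $X$ is not subexponential, so the
usual rule $\p \{ S_n > x \} \sim n \p \{ X > x \}$ is not available.
Martin-L\"of \cite{ML} showed that $S_n/n - \log_2 n$ has a semistable limit
along the powers of 2, and found the tail of this limit at the points $2^m + c$,
$m \to \infty$. For general semistable laws Watanabe and Yamamuro \cite{WY}
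compared the tail with that of the L\'evy measure, in the sense of lower and
upper limits. The exact asymptotics, with any fixed trimming, are due to Berkes,
Gy\"orfi and Kevei, both for a fixed number of rounds \cite[Theorem 1]{BGK} and
for the limit \cite[Theorem 5]{BGK}. Like Martin-L\"of, they condition on the
largest remaining term. They divide its range into three or four parts, estimate
these separately, and treat the critical parts by a conditional limit theorem
for the smaller terms.

Here we condition on the smaller terms and integrate out the large ones. This
idea comes from rare event simulation. For sums of i.i.d.~random variables with
a continuous tail $\overline G$ and partial maxima $M_n$, Asmussen and Kroese
\cite{AK} used the identity
\begin{equation} \label{eq:AK}
\p \{ S_n > x \} = n \, \E \, \overline G \big( \max \{ M_{n-1}, x - S_{n-1} \} \big)
\end{equation}
to construct an estimator with bounded relative error when $\overline G$ is
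regularly varying. Hartinger and Kortschak \cite{HK} proved that the relative
error even tends to 0. The symmetry behind (\ref{eq:AK}) also appears in tail
expansions under regular variation, see Hashorva et al.~\cite{HLP}. We derive a
form of (\ref{eq:AK}) that allows ties and trimming. Its integrand is $O(1/x)$
raised to the power $r+1$, and for large $x$ it can be read off from the steps
of $h$. Hence there is no remainder term to estimate and no conditional limit
to justify.

In Section \ref{sect:fixn} we prove the theorem for fixed $n$ and add a rate of
convergence. In Section \ref{sect:limit} we repeat the argument for the trimmed
limit, and in Section \ref{sect:general} for generalized games. The three
theorems below are those of \cite{BGK}. Their proofs use no result of \cite{BGK}
or of the other papers cited.

\section{Tail behavior for a fixed number of summands} \label{sect:fixn}

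Throughout this section $n$ and $r$ are fixed. The following is Theorem 1
in \cite{BGK}.

\begin{theorem} \label{th:sum}
Let $0 \leq r < n$. Then, as $x \to \infty$,
\begin{equation} \label{eq:sum}
\begin{split}
\p \{ S_{n,r} > x \} & \sim
\binom{n}{r+1} \frac{2^{(r+1) \{\log_2 x \}}}{x^{r+1}} \\
& \quad \times \left( 1 + (2^{r+1} - 1) \,
\p \left\{ S_{n-r-1} > x (1 - 2^{-\{ \log_2 x \}}) \right\} \right).
\end{split}
\end{equation}
Consequently, for each $\delta \in (0,1)$,
\begin{equation} \label{eq:sum-delta}
\lim_{x \to \infty, \, \{ \log_2 x \} > \delta }
\frac{x^{r+1}}{2^{(r+1) \{\log_2 x \}}} \, \p \{ S_{n,r} > x \} = \binom{n}{r+1}.
\end{equation}
\end{theorem}

\begin{proof}
Put $k = r+1$, $m = n-k$, and
\[
U = \min \{ 1, U_1, \ldots, U_m \}, \quad
U' = \max \{ U_{m+1}, \ldots, U_n \}, \quad
\xi_x = U \wedge h(x - S_m).
\]
The event $U' < U$ means that the $k$ smallest of $U_1, \ldots, U_n$ occupy the
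last $k$ places. On this event trimming leaves only the least of the last $k$
gains, so $S_{n,r} = S_m + h(U')$. All $\binom{n}{k}$ sets of places contribute
equally, and therefore by (\ref{eq:h})
\begin{equation} \label{eq:identity}
\begin{split}
\p \{ S_{n,r} > x \}
& = \binom{n}{k} \p \{ U' < U, \, h(U') > x - S_m \} \\
& = \binom{n}{k} \p \{ U' < \xi_x \} = \binom{n}{k} \E \xi_x^k,
\end{split}
\end{equation}
because $U'$ is the maximum of $k$ uniform variables independent of $\xi_x$.

Let $N = 2^{\lfloor \log_2 x \rfloor}$, so that $N \leq x < 2N$. Since
$U X_i \leq U_i h(U_i) < 2$ for $i \leq m$,
\begin{equation} \label{eq:bound}
N \xi_x \leq S_m \xi_x + (x - S_m) \xi_x \leq S_m U + 2 \leq 2n.
\end{equation}
As soon as $N \geq \max \{ 2 S_m, 2/U \}$, the point $x - S_m$ lies in $[N/2, N)$
or in $[N, 2N)$, and $\xi_x$ equals $2/N$ or $1/N$, respectively. Thus for every
outcome and all large $x$
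\begin{equation} \label{eq:eventually}
(N \xi_x)^k = 1 + (2^k - 1) \, I( S_m > x - N ).
\end{equation}
Bounded convergence, applied to the difference of the two sides, gives
\begin{equation} \label{eq:final}
N^k \, \E \xi_x^k = 1 + (2^k - 1) \, \p \{ S_m > x - N \} + o(1).
\end{equation}
The main term is at least 1 and $N = x 2^{-\{ \log_2 x \}}$, so (\ref{eq:sum})
follows from (\ref{eq:identity}). If $\{ \log_2 x \} > \delta$, then
$x - N \geq (1 - 2^{-\delta}) x \to \infty$, which gives (\ref{eq:sum-delta}).
\end{proof}

\begin{remark}
The proof also yields a rate of convergence. Since $S_m U \leq 2n$, equality
(\ref{eq:eventually}) holds unless $U < 4n/N$, an event of probability at most
$4n^2/N$. Both sides of (\ref{eq:eventually}) always lie in $[0, (2n)^k]$. Hence
the $o(1)$ in (\ref{eq:final}) is at most $(2n)^{r+3}/N$ in absolute value, and
the ratio of the two sides of (\ref{eq:sum}) is $1 + O(1/x)$. In general this
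order cannot be improved: for $n=2$, $r=0$ and $x = 2^j$, $j \in \N$, the two sides
are $4/x - 4/x^2$ and $4/x$.
\end{remark}

\section{Properties of the trimmed limit} \label{sect:limit}

\subsection{The series representation}

Let $Z_1 < Z_2 < \ldots$ be the points of a Poisson process of rate 1 on
$(0,\infty)$. Fix $\gamma > 0$, and rescale $h$ by putting
\[
g(z) = \gamma^{-1} h(z/\gamma) = \frac{2^{\{ \log_2 (z/\gamma) \}}}{z}, \quad z > 0,
\qquad \Lambda(y) = \gamma h(\gamma y), \quad y \in \R.
\]
By (\ref{eq:h}), for $z > 0$ and $y \in \R$,
\begin{equation} \label{eq:g}
z g(z) < 2, \quad z \Lambda(z) < 2, \quad \text{and} \quad
g(z) > y \ \Longleftrightarrow \ z < \Lambda(y).
\end{equation}
For $r = 0, 1, \ldots$ define
\begin{equation} \label{eq:Y}
Y_{r,\gamma} = \sum_{j=r+1}^\infty \big( g(Z_j) - g(j) \big), \qquad
A_{r,\gamma} = \sum_{j=1}^r g(j).
\end{equation}
Series of this type go back to LePage, Woodroofe and Zinn \cite{LWZ}. For
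$\gamma \in (1/2,1]$, Theorem 3 in \cite{BGK} identifies $Y_{r,\gamma}$ as the
limit in distribution of $S_{n,r}/n - \sum_{j=r+1}^n g(j)$ along
$n = \lfloor \gamma 2^i \rfloor$, $i \to \infty$. This explains the name trimmed
limit, but we only use the definition (\ref{eq:Y}).

The next lemma takes the place of the bound $S_m U \leq 2m$. In its proof we
express the series through the counting function of the process, as in
Cs\"org\H{o}, Haeusler and Mason \cite{CHM}; see Cs\"org\H{o} and Dodunekova
\cite{CsD} for the St.~Petersburg case.

\begin{lemma} \label{lemma:moment}
The series in (\ref{eq:Y}) is almost surely absolutely convergent, and
$Z_1 Y_{0,\gamma}$ has finite moments of all orders.
\end{lemma}

\begin{proof}
Let $t$ run through the numbers $\gamma 2^i$, $i \in \Z$. Summing a geometric
series, we have $g(z) = \sum_t t^{-1} I(z < t)$. The sets $\{ j : Z_j < t \}$ and
$\{ j : j < t \}$ are initial segments of $\N$; denote their sizes by $\Pi(t)$ and
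$\nu(t)$. For $t \leq 1$ we have $\nu(t) = 0$ and $\Pi(t) \leq \Pi(1) I(Z_1 < t)$.
Therefore
\[
\sum_{j=1}^\infty | g(Z_j) - g(j) | \leq \sum_t \frac{|\Pi(t) - \nu(t)|}{t}
\leq \Pi(1) g(Z_1) + H,
\]
where $H$ is the part of the middle sum with $t > 1$. For such $t$ the Poisson
variable $\Pi(t)$ satisfies $\E \exp [ \pm (\Pi(t) - t)/\sqrt{t} \, ] \leq e$,
because $e^s - 1 - s \leq s^2$ for $|s| \leq 1$. As $|\nu(t) - t| \leq 1$, for each
$p \geq 1$ we get $\| \Pi(t) - \nu(t) \|_p \leq c_p \sqrt{t}$ with a constant
$c_p$, and so $\| H \|_p \leq c_p \sum_{t > 1} t^{-1/2} < \infty$. This proves the
convergence. The moments are finite since $Z_1 |Y_{0,\gamma}| \leq 2 \Pi(1) + Z_1 H$.
\end{proof}

\subsection{Tail behavior of the limit}

The following is Theorem 5 in \cite{BGK}.

\begin{theorem} \label{th:limit}
Let $r \geq 0$ be an integer. Then, as $x \to \infty$,
\[
\begin{split}
\p \{ Y_{r,\gamma} > x \} & \sim
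\frac{2^{(r+1) \{ \log_2 (\gamma x) \}}}{(r+1)! \, x^{r+1}}
\bigg[ 2^{-r-1} + (2^{r+1} - 1) \\
& \quad \times \sum_{\ell=0}^1 2^{-\ell (r+1)}
\p \left\{ Y_{0,\gamma} + A_{r,\gamma} >
x \left(1 - 2^{\ell - \{ \log_2 (\gamma x) \}} \right) \right\} \bigg].
\end{split}
\]
\end{theorem}

\begin{proof}
Put $k = r+1$, $V = Y_{0,\gamma} + A_{r,\gamma}$, and
$\zeta_x = Z_1 \wedge \Lambda(x - V)$. Since $g(j) \to 0$, shifting the index in the
partial sums of (\ref{eq:Y}) gives
\[
Y_{r,\gamma} = g(Z_k) + A_{r,\gamma} + \sum_{j=1}^\infty \big( g(Z_{k+j}) - g(j) \big).
\]
The density of $Z_k$ is $z^r e^{-z}/r!$. Given $Z_k = z$, the points $Z_{k+j}$,
$j \in \N$, form a Poisson process of rate 1 on $(z,\infty)$. So do the points $Z_j$,
$j \in \N$, given the event $Z_1 > z$, whose probability is $e^{-z}$. Hence by
(\ref{eq:g})
\begin{equation} \label{eq:identity-limit}
\begin{split}
\p \{ Y_{r,\gamma} > x \}
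& = \int_0^\infty \frac{z^r}{r!} \, \p \{ Z_1 > z, \, g(z) > x - V \} \, \d z \\
& = \int_0^\infty \frac{z^r}{r!} \, \p \{ \zeta_x > z \} \, \d z
= \frac{\E \zeta_x^k}{k!}.
\end{split}
\end{equation}

Let $N = 1/\Lambda(x) = x 2^{-\{ \log_2 (\gamma x) \}}$, so that $N \leq x < 2N$. Then
\[
N \zeta_x \leq V \zeta_x + (x - V) \zeta_x \leq Z_1 |V| + 2,
\]
and the right-hand side has a finite $k$th moment by Lemma \ref{lemma:moment}. As
soon as $N \geq \max \{ 2|V|, 2/Z_1 \}$, the point $x - V$ lies in $[N/2, N)$,
$[N, 2N)$ or $[2N, 4N)$, and $N \zeta_x$ equals $2$, $1$ or $1/2$, respectively.
Thus almost surely, for all large $x$,
\[
(N \zeta_x)^k = 2^{-k} + (2^k - 1) \sum_{\ell=0}^1 2^{-\ell k} I( V > x - 2^\ell N ).
\]
By dominated convergence the expectations of the two sides differ by $o(1)$. The
right-hand side is at least $2^{-k}$, so the theorem follows from
(\ref{eq:identity-limit}).
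\end{proof}

\begin{remark}
Formula (\ref{eq:identity-limit}) is the Poisson counterpart of
(\ref{eq:identity}), and can be viewed as a case of the multivariate Mecke
equation \cite[Chapter 4]{LP}. The proof in \cite{BGK} needs the absolute
continuity of $Y_{0,\gamma}$, Martin-L\"of's bound for its left tail, and an $L_p$
estimate for $Y_{r+1,\gamma}$ based on Rosenthal's inequality and large deviations.
Here Lemma \ref{lemma:moment} is the only estimate needed.
\end{remark}

\section{Generalized St.~Petersburg games} \label{sect:general}

Finally, let $\alpha > 0$ and $q \in (0,1)$, and let the gain be $q^{-j/\alpha}$ with
probability $q^{j-1}(1-q)$, $j \in \N$. The sums $S_n$ and $S_{n,r}$ now refer to this
game. The next result is stated without proof as Theorem 6 in \cite{BGK}.

\begin{theorem} \label{th:general}
Let $0 \leq r < n$ and $\theta_x = \{ \log_{1/q} x^\alpha \}$. Then, as $x \to \infty$,
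\[
\begin{split}
\p \{ S_{n,r} > x \} & \sim
\binom{n}{r+1} \frac{q^{-(r+1) \theta_x}}{x^{(r+1) \alpha}} \\
& \quad \times \left( 1 + (q^{-r-1} - 1) \,
\p \left\{ S_{n-r-1} > x (1 - q^{\theta_x/\alpha}) \right\} \right).
\end{split}
\]
\end{theorem}

\begin{proof}
Put $b = q^{-1/\alpha}$ and redefine $h(y) = b^{-\lfloor \log_b y \rfloor}$ for $y > 0$.
Then (\ref{eq:h}) holds with $b$ in place of 2, and the gains can be realized as
$X_i = h(U_i)$, where now $\p \{ U_i < u \} = u^\alpha$, $0 \leq u \leq 1$. With the
notation of the proof of Theorem \ref{th:sum}, identity (\ref{eq:identity}) becomes
\[
\p \{ S_{n,r} > x \} = \binom{n}{k} \p \{ U' < \xi_x \}
= \binom{n}{k} \E \xi_x^{\alpha k}.
\]
Let $N = b^{\lfloor \log_b x \rfloor} = x q^{\theta_x/\alpha}$. As in (\ref{eq:bound}),
$N \xi_x \leq S_m U + b \leq bn$. For every outcome and all large $x$ we have
$x - S_m \in [N/b, bN)$ and $b/N \leq U$, and then
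\[
(N \xi_x)^{\alpha k} = 1 + (q^{-k} - 1) \, I( S_m > x - N ).
\]
Bounded convergence completes the proof.
\end{proof}

\end{document}
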